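\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z[i]}
\newcommand{\LL}{\Lambda}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Minimal vectors of Gauss lattices]{Minimal vectors of Gauss lattices by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chevallier's continued fraction algorithm for the best approximations of a complex number by Gaussian integers. It uses one division with remainder and the parallelogram law, and needs neither a computer nor a description of the domain of the algorithm. It also covers an exceptional lattice on which a step of the original proof fails. The same division proves Chevallier's computer-assisted theorem in the geometry of numbers, for every complex norm. Finally, we obtain the complex Dirichlet constant from a lemma on two disks, and its optimality almost everywhere without ergodic theory.
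\end{abstract}
\maketitle

\section{Introduction}

Continued fractions over the Gaussian integers were studied by A.~Hurwitz \cite{Hu}. Lakein \cite{La} showed that the convergents of Hurwitz's expansion are best approximations for almost every complex number, but the expansion may skip some best approximations. In 2021, Chevallier \cite{Ch} found an algorithm that skips none. It runs through the minimal vectors, in the sense of Vorono\"{\i}, of a lattice in $\C^2$. He also determined the best constant in Dirichlet's theorem over $\ZZ$.

The underlying geometry of numbers is older. As Pfitscher, Rao, Yu and Zhang \cite{PRYZ} point out, the value of this constant follows from a theorem of Minkowski on two complex linear forms \cite[Chapter 6]{Mi}. They quote that theorem and use it to prove zero-one laws. Rogers \cite{Ro} records two further proofs of Minkowski's theorem, by Hlawka \cite{Hl} and by Cassels, Ledermann and Mahler \cite{CLM}.

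Our purpose is to simplify the proof of Chevallier's algorithm (Theorem~\ref{thm:algo}) and of the results around it. The four theorems below are those of \cite{Ch}, the second in a more general form. No result of the papers just mentioned is used in the proofs.

A \emph{Gauss lattice} is the $\ZZ$-module $\LL$ generated by a basis of $\C^2$. A nonzero $u=(u_1,u_2)\in\LL$ is \emph{minimal} if every nonzero $z\in\LL$ with $|z_1|\le|u_1|$ and $|z_2|\le|u_2|$ gives equality in both places. Two minimal vectors $u,v$ are \emph{consecutive}, and $v$ is a \emph{successor} of $u$, if $|u_2|<|v_2|$ and no minimal vector $z$ has $|u_2|<|z_2|<|v_2|$. The \emph{index} of a pair $u,v$ is the index of $\ZZ u+\ZZ v$ in $\LL$. Put
\[
\langle u,v\rangle_J=\Big\{\frac{gu+hv}{1+i}: g,h\in\ZZ,\ g\equiv h \bmod (1+i)\Big\}=\ZZ\,\frac{u+v}{1+i}+\ZZ\, v .
\]

\begin{theorem}\label{thm:index}
A pair $u,v$ of consecutive minimal vectors of a Gauss lattice $\LL$ has index $1$ or $2$. If the index is $2$, then $\LL=\langle u,v\rangle_J$.
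\end{theorem}

In the next statement, a \emph{complex norm} is a norm such that $\|\lambda z\|=|\lambda|\,\|z\|$ for all $\lambda\in\C$.

\begin{theorem}\label{thm:geo}
Let $\|\cdot\|$ be a complex norm on $\C^2$ and let $\|u\|=\|v\|=1$.
\begin{enumerate}
\item If $\|gu+hv\|\ge1$ for all nonzero $g,h\in\ZZ$ with $|gh|\le\sqrt2$, then every nonzero element of $\ZZ u+\ZZ v$ has norm at least $1$.
\item If $\|u+\eps v\|\ge\sqrt2$ for $\eps=\pm1,\pm i$, then every nonzero element of $\langle u,v\rangle_J$ has norm at least $1$.
\end{enumerate}
\end{theorem}

For independent $u,v$ the converses are trivial. Theorem 2 of \cite{Ch} is the case $\|z\|=\max(|z_1/u_1|,|z_2/v_2|)$.

Write $z\prec z'$ if $|z_2|<|z'_2|$, or if $|z_2|=|z'_2|$ and $|z_1|\le|z'_1|$. This is a total preorder, and \emph{least} will always refer to it.

\begin{theorem}[Continued fraction algorithm]\label{thm:algo}
Let $u,v$ be consecutive minimal vectors of a Gauss lattice with $|\det\LL|=1$. Put $w_1=v_1/u_1$ and $w_2=u_2/v_2$, and assume $w_1\neq0$. Then $v$ has a successor $v'$. One finds $v'$ and the new ratios $w'_1=v'_1/v_1$, $w'_2=v_2/v'_2$ as follows.
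\begin{itemize}
\item If $\det(u,v)=1$, take for $v'$ any least element of
\[
E_1=\big\{-au+gv:\ a\in\{1,1+i\},\ g\in\ZZ,\ |\tfrac a{w_1}-g|<1\big\}.
\]
Then $w'_1=g-a/w_1$ and $w'_2=(g-aw_2)^{-1}$.
\item If $\det(u,v)=1+i$, take for $v'$ any least element of
\[
E_2=\big\{-\tfrac{u+v}{1+i}+gv:\ g\in\ZZ,\ |\tfrac{1+w_1}{(1+i)w_1}-g|<1\big\}.
\]
Then $w'_1=g-\frac{1+w_1}{(1+i)w_1}$ and $w'_2=\big(g-\frac{1+w_2}{1+i}\big)^{-1}$.
\end{itemize}
\end{theorem}

The difficulty is in the second case. In \cite{Ch}, Theorem~\ref{thm:geo} is first proved for cylinders by geometric estimates and a computer enumeration. It yields the set of possible $(w_1,w_2)$, and a case analysis on this set is then used to exclude two successive pairs of index $2$. Here we normalize the middle vector to $(1,1)$. The parallelogram law then shows directly that two such pairs occur in just one lattice, the ring of integers of $\Q(e^{i\pi/6})$, and the same equalities supply another successor, of index $1$. This lattice contradicts the proposition of \cite[Section 5]{Ch} as it is stated there, but Theorem~\ref{thm:algo} holds without exception. Our proof of it does not use Theorem~\ref{thm:geo}.

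The last theorem combines Theorems 5 and 5 bis of \cite{Ch}. We omit the value $Q=1$, for which no $q$ has $0<|q|<Q$.

\begin{theorem}[Complex Dirichlet constant]\label{thm:dir}
Let $C=\frac{\sqrt2}{3-\sqrt3}$.
\begin{enumerate}
\item For all $\theta\in\C$ and $Q>1$ there are $p,q\in\ZZ$ with $0<|q|<Q$ and $|q\theta-p|\le C/Q$.
\item Almost every $\theta\in\C$ has the following property. For each $c<C$ there are arbitrarily large $Q$ such that no $p,q\in\ZZ$ satisfy $0<|q|\le Q$ and $|q\theta-p|\le c/Q$.
\end{enumerate}
\end{theorem}

In \cite{Ch} the constant comes from minimizing $|1-w_1w_2|$ over five regions provided by Theorem~\ref{thm:geo}, and part (2) comes from the ergodicity of the diagonal flow. Our proof is independent of Theorems \ref{thm:index}--\ref{thm:algo}. It starts from a shortest vector for the Hermitian norm, and the only measure theory it needs is Lebesgue's density theorem.

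Section~\ref{sec:prelim} contains the preliminaries, including the division lemma. Theorems \ref{thm:index} and \ref{thm:geo} are deduced from that lemma in Sections \ref{sec:index} and \ref{sec:geo}. Section~\ref{sec:two} treats successive pairs of index $2$, and Section~\ref{sec:algo} concludes the proof of the algorithm. Theorem~\ref{thm:dir} is proved in Section~\ref{sec:dir}. Section~\ref{sec:comments} comments on the origin of the ingredients.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The \emph{units} are $\pm1,\pm i$. All bases of $\LL$ have the same determinant up to a unit, and $|\det\LL|$ is its modulus. The index of an independent pair $u,v$ is $|\det(u,v)|^2/|\det\LL|^2$. A vector of $\LL$ is \emph{primitive} if its coordinates in a basis are coprime; by B\'ezout's identity it then belongs to a basis. Minimal vectors are clearly primitive. We set
\[
R=\frac{1+\sqrt3}{\sqrt2},\qquad\text{so that}\qquad R^{\pm2}=2\pm\sqrt3,\quad R(R-\sqrt2)=1,\quad C=\frac R{\sqrt3}.
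\]

\subsection{Minimal vectors}
For $v\in\LL$ let $S(v)=\{z\in\LL\setminus\{0\}:|z_1|<|v_1|\}$.

\begin{lemma}\label{lem:succ}
The successors of a minimal vector $v$ are the least elements of $S(v)$. They exist if $v_1\ne0$.
\end{lemma}

\begin{proof}
A minimal vector $m$ with $|m_2|>|v_2|$ lies in $S(v)$, by the minimality of $m$. This settles the case $v_1=0$, so let $v_1\ne0$. Complete $v$ to a basis $v,w$. Then $w-gv\in S(v)$ for a Gaussian integer $g$ nearest to $w_1/v_1$. Being nonempty, $S(v)$ has a least element $z$ by discreteness.

A nonzero $z'\in\LL$ with $|z'_1|\le|z_1|$ and $|z'_2|\le|z_2|$ lies in $S(v)$, so $z\prec z'$ and both inequalities are equalities. Thus $z$ is minimal. We have $|z_2|>|v_2|$ because $v$ is minimal, so the first sentence shows that $z$ is a successor. Any other successor $m$ has $|m_2|=|z_2|$, hence $|m_1|=|z_1|$ by minimality, and is also least in $S(v)$.
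\end{proof}

In particular, if $u,v$ are consecutive, then $|v_1|<|u_1|$, so $\det(u,v)\neq0$, and
\begin{equation}\label{eq:empty}
\text{no nonzero }z\in\LL\text{ has }|z_1|<|u_1|\text{ and }|z_2|<|v_2|.
\end{equation}

\subsection{Euclidean division}
In $\mathbb Z$, the remainder is smaller than the divisor by at least $1$. The same is nearly true in $\ZZ$.

\begin{lemma}[Division lemma]\label{lem:div}
Let $g,h\in\ZZ$ be coprime, with $|g|^2\ne0,2$. Write $h=kg+r$, where $k$ is a Gaussian integer nearest to $h/g$. Then $|r|+1\le|g|$.
\end{lemma}

\begin{proof}
We have $2|r|^2\le|g|^2$. Equality would give $r/g=(\pm1\pm i)/2$; then $r$ would divide $g$, so $r$ would be a unit and $|g|^2=2$. If the lemma fails, we therefore have
\[
2|r|^2<|g|^2<(|r|+1)^2 .
\]
This forces $|r|<1+\sqrt2$, so $|r|^2$ is $0,1,2,4$ or $5$, and $|g|^2$ lies in $(0,1)$, $(2,4)$, $(4,6)$, $(8,9)$ or $(10,11)$ respectively. As $3$ is not a sum of two squares, $|g|^2=5$ and $|r|^2=2$. But when $|g|^2=5$, zero and the four units represent all five classes modulo $g$, so $|r|\le1$.
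\end{proof}

\section{Proof of Theorem \ref{thm:index}, the index of a consecutive pair}\label{sec:index}

Complete $v$ to a basis $v,w$ and write $u=gw+hv$. Then $g\neq0$, the index is $|g|^2$, and $g,h$ are coprime because $u$ is primitive.

Suppose $|g|\ge2$ and write $h=kg+r$ as in Lemma~\ref{lem:div}. By coprimality $r\ne0$. The nonzero lattice vector $z=w+kv=(u-rv)/g$ satisfies
\[
|z_1|<\frac{1+|r|}{|g|}\,|u_1|\le|u_1|,\qquad |z_2|<\frac{1+|r|}{|g|}\,|v_2|\le|v_2| ,
\]
contrary to \eqref{eq:empty}. So the index is $1$ or $2$.

If it is $2$, multiply $w$ by a unit so that $g=1+i$. Then $1+i$ divides $h+1$, and $\frac{u+v}{1+i}=w+\frac{h+1}{1+i}v$ forms a basis with $v$. \qed

\section{Geometry of numbers, proof of Theorem \ref{thm:geo}}\label{sec:geo}

(1) Let $z=gu+hv$ with $(g,h)\neq(0,0)$. By symmetry we may assume $|h|\le|g|$. Dividing by a common factor does not increase the norm, so we may also assume that $g,h$ are coprime.

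If $|g|<2$, then either $z$ is a unit times $u$, or $0<|gh|\le\sqrt2$; in both cases $\|z\|\geq1$. If $|g|\ge2$, write $h=kg+r$ as in Lemma~\ref{lem:div}. Since $|k|\le1+1/\sqrt2<2$, we have $|k|\le\sqrt2$ and so $\|u+kv\|\ge1$. Hence
\[
\|z\|=\|g(u+kv)+rv\|\ge|g|-|r|\ge1 .
\]

(2) Let $z=\frac{gu+hv}{1+i}$ with $h=g+(1+i)n$ and $(g,n)\ne(0,0)$. As before, we may assume that $|h|\le|g|$, so that $g\neq0$, and that $g,n$ are coprime.

If $|g|^2=2$, then $h/g$ is zero or a unit, and $\|z\|=\|u+\frac hgv\|\ge1$. Otherwise write $n=kg+r$ as in Lemma~\ref{lem:div} and put $\eps=1+(1+i)k$. Then $|\eps-h/g|=\sqrt2\,|k-n/g|\le1$, so $|\eps|\le2$. As $1+i$ does not divide $\eps$, it is a unit. Hence
\[
\|z\|=\Big\|g\,\frac{u+\eps v}{1+i}+rv\Big\|\ge|g|-|r|\ge1 .
\]
This proves the theorem. \qed

\begin{remark}
The strict variant in \cite{Ch} follows as well. Take the norm $\max(|z_1/u_1|,|z_2/v_2|)$ with $|v_1|<|u_1|$ and $|u_2|<|v_2|$, and make the hypotheses strict. Then $\|z\|>1$ unless $z$ is zero or a unit times $u$ or $v$. This is immediate from the proof, except in (1) when $|g|\ge2$ and $k=0$. In that case $r\ne0$ and $|z_1|>(|g|-|r|)|u_1|$.
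\end{remark}

\section{Two successive pairs of index 2}\label{sec:two}

Let $\zeta=\frac{\sqrt3+i}2$, $\zeta'=\frac{-\sqrt3+i}2$ and
\[
\LL_0=\ZZ(\zeta,\zeta')+\ZZ(1,1).
\]
This basis has determinant $\sqrt3$.

\begin{proposition}\label{prop:two}
Let $u,v$ and $v,v'$ be pairs of consecutive minimal vectors of $\LL$, both of index $2$. Then $v$ also has a successor which forms a basis with $v$. Moreover $\LL=\operatorname{diag}(v_1,v_2)\LL_0$.
\end{proposition}

We shall use the parallelogram law in the form
\begin{equation}\label{eq:par}
|p+\eps|^2+|p-\eps|^2=2|p|^2+2\qquad(|\eps|=1).
\end{equation}

\begin{lemma}\label{lem:sign}
Let $p,y\in\C$ with $|y|<1<|p|$. Suppose that each unit $\eps$ satisfies
\[
\mathrm{(a)}\ \ |p+\eps|\ge\sqrt2\,|p|\qquad\text{or}\qquad\mathrm{(b)}\ \ |y+\eps|\ge\sqrt2 .
\]
Then each unit $\eps$ with $\Re((p-y)\bar\eps)\ge0$ satisfies
\[
\Re(p\bar\eps)>0>\Re(y\bar\eps)\qquad\text{and}\qquad|p-\eps|\le\sqrt2\le|y-\eps| .
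\]
\end{lemma}

\begin{proof}
Expanding the squares, we see that (a) implies $\Re(p\bar\eps)>0$ and (b) implies $\Re(y\bar\eps)>0$. Neither can hold for both $\eps$ and $-\eps$, so one of these two units satisfies (a) and the other (b). If $\Re((p-y)\bar\eps)\ge0$, it must be $\eps$ that satisfies (a) and $-\eps$ that satisfies (b). By \eqref{eq:par}, (a) is equivalent to $|p-\eps|\le\sqrt2$.
\end{proof}

\begin{proof}[Proof of the proposition]
Both coordinates of $v$ are nonzero. Dividing the coordinates by $v_1$ and $v_2$ preserves minimality, successors and indices. So we may assume
\[
u=(p,y),\quad v=(1,1),\quad v'=(x,q),\qquad |x|,|y|<1<|p|,|q| .
\]
By Theorem~\ref{thm:index}, $\frac{u+\eps v}{1+i}$ and $\frac{v'+\eps v}{1+i}$ are nonzero vectors of $\LL$ for every unit $\eps$. By \eqref{eq:empty}, Lemma~\ref{lem:sign} therefore applies to $(p,y)$ and to $(q,x)$.

Each of the determinants $\det(u,v)=p-y$ and $\det(v',v)=x-q$ is $1+i$ times the determinant of a basis. After multiplying $u$ and $v'$ by units, we may assume that $p-y=x-q$ and that this number has nonnegative real and imaginary parts. Apply the lemma to $(p,y)$ with the units $1,i$, and to $(q,x)$ with the units $-1,-i$. It shows that $p$ and $x$ have positive real and imaginary parts, and that
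\begin{equation}\label{eq:four}
|p-\eps|\le\sqrt2\le|y-\eps|,\qquad |q+\eps|\le\sqrt2\le|x+\eps|\qquad(\eps=1,i).
\end{equation}

Put $m=p-x=y-q$, which is not zero. We have
\[
\frac m{1+i}\,v=\frac{u+v}{1+i}-\frac{v'+v}{1+i}\in\LL ,
\]
and $v$ is primitive, so $m\in(1+i)\ZZ$. By \eqref{eq:four}, the real and imaginary parts of $p$ lie in $(0,\sqrt2]$. Those of $x$ lie in $(0,1)$. Hence those of $m$ are $0$ or $1$, and $m=1+i$.

It follows that
\[
x+1=p-i,\quad x+i=p-1,\quad q+1=y-i,\quad q+i=y-1,
\]
so all the inequalities \eqref{eq:four} are equalities. In particular $|x+1|=|q+1|=\sqrt2$, and \eqref{eq:par} gives $|x-1|=\sqrt2\,|x|$ and $|q-1|=\sqrt2\,|q|$. Thus the coordinates of the lattice vector
\[
v''=\frac{v'-v}{1+i}
\]
have the same moduli as those of $v'$. So $v''$ is a successor of $v$, and the pair $v,v''$ has index $1$.

Finally, $x$ and $q$ are the two points at distance $\sqrt2$ from both $-1$ and $-i$, namely $(1+i)\frac{-1\pm\sqrt3}2$. As $|x|<1$, this gives $v''=(\zeta-1,\zeta'-1)$ and $\LL=\LL_0$.
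\end{proof}

\subsection*{The exceptional lattice}
The next lemma is not needed for Theorem~\ref{thm:algo}. It shows that the exception does occur, and it will give the optimality of $C$.

\begin{lemma}\label{lem:L0}
Let $z\in\LL_0$ be nonzero. Then $|z_1z_2|\ge1$. If one coordinate of $z$ has modulus less than $1$, the other has modulus at least $R$.
\end{lemma}

\begin{proof}
Write $z=(p+q\zeta,p+q\zeta')$. Neither coordinate vanishes, since $\zeta,\zeta'\notin\Q(i)$. Their squared moduli are $m\pm n\sqrt3$, with the integers $m=|p|^2+|q|^2-\Im(\bar pq)$ and $n=|\Re(\bar pq)|$. So $|z_1z_2|^2=m^2-3n^2\ge1$. If the second assertion fails, then $0<m-n\sqrt3<1$ and $m+n\sqrt3<2+\sqrt3$. The first condition forces $n\ge1$ and $m\ge2$, which contradicts the second.
\end{proof}

Take $v=(1,1)$, $u=v+(1+i)(\zeta,\zeta')$ and $v'=u-(1+i)v$. The coordinates of $u,v,v'$ have moduli $(R,R^{-1})$, $(1,1)$, $(R^{-1},R)$. By the first assertion of the lemma these vectors are minimal. By the second, the pairs $u,v$ and $v,v'$ are consecutive. Both pairs have index $2$.

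\section{The algorithm, proof of Theorem \ref{thm:algo}}\label{sec:algo}

By Lemma~\ref{lem:succ}, $v$ has a successor. The inequality in the definition of $E_1$ or $E_2$ says exactly that the vector belongs to $S(v)$. It is therefore enough to show that the relevant set contains one successor: its least elements are then least in $S(v)$, and so they are successors too.

If $\det(u,v)=1$, then $u,v$ is a basis. Write a successor as $v'=-au+gv$. The index of $v,v'$ is $|a|^2$, which is $1$ or $2$ by Theorem~\ref{thm:index}. So a unit multiple of $v'$ lies in $E_1$.

If $\det(u,v)=1+i$, then $\frac{u+v}{1+i},v$ is a basis by Theorem~\ref{thm:index}. By Theorem~\ref{thm:index} and Proposition~\ref{prop:two}, some successor $v'$ forms a basis with $v$. Its coefficient on $\frac{u+v}{1+i}$ is a unit, so a unit multiple of $v'$ lies in $E_2$.

The formulas for $w'_1$ and $w'_2$ follow by dividing the coordinates of $v'$ by those of $v$. \qed

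\begin{remark}
We have $\det(v,v')=a$ in the first case and $\det(v,v')=1$ in the second, so the step can be iterated. To approximate $\theta\in\C$, use the lattice $\LL_\theta=\{(p-q\theta,q):p,q\in\ZZ\}$. Its minimal vectors with $q\neq0$ correspond to the best approximations $(p,q)$ of $\theta$. Indeed, the two definitions differ only by the competitors $(a,0)$ with $|a|\geq1$, and these are irrelevant because a best approximation has $|p-q\theta|\le1/\sqrt2$.

Start from $u=(1,0)$ and $v=(p_0-\theta,1)$, where $p_0$ is a Gaussian integer nearest to $\theta$. Since $\LL_\theta$ contains $(1,0)$, it is not a diagonal image of $\LL_0$. So at each step \emph{every} successor has a unit multiple among the least elements of $E_1$ or $E_2$, and no best approximation is lost, even in the presence of ties.
\end{remark}

\section{The Dirichlet constant, proof of Theorem \ref{thm:dir}}\label{sec:dir}

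\subsection{Step 1, the upper bound}

\begin{lemma}[Two disks]\label{lem:lens}
Let $1/\sqrt2\le\sigma\le1$ and let $\alpha,\beta\in\C$ with $|\alpha-\beta|\le\sqrt3\,\sigma$. Then some $g\in\ZZ$ satisfies $|\beta-g|\le\sigma$ and $|\alpha-g|\le R$.
\end{lemma}

\begin{proof}
There are Gaussian integers within distance $\sigma$ of $\beta$. Choose among them one nearest to $\alpha$; after a translation it is $0$. Thus $|\beta|\le\sigma$, and
\begin{equation}\label{eq:closer}
g\in\ZZ,\quad|\alpha-g|<|\alpha|\quad\Longrightarrow\quad|\beta-g|>\sigma .
\end{equation}
We assume $|\alpha|>R$ and derive the contradiction $|\alpha-\beta|>\sqrt3\,\sigma$. Write $\alpha=a+ib$ and $\beta=x+iy$. By the symmetries of $\ZZ$ we may assume $a,b\ge0$, and we are still free to exchange the two axes.

\emph{Case 1: $\min(a,b)\le\frac12$.} Say $b\le\frac12$. Then $a>\sqrt{R^2-\frac14}=1+\frac{\sqrt3}2$, so \eqref{eq:closer} applies to $1$, $1+i$ and $1-i$. One of these has imaginary part within $\frac12$ of $y$. Therefore
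\[
(1-x)^2>\sigma^2-\tfrac14\ge3(\sigma-\tfrac12)^2 ,
\]
where the last inequality holds because $\frac12\le\sigma\le1$. As $x\le1$, we get
\[
a-x>\tfrac{\sqrt3}2+\sqrt3\,(\sigma-\tfrac12)=\sqrt3\,\sigma .
\]

\emph{Case 2: $a,b>\frac12$.} Say $y\le x$. By \eqref{eq:closer}, $|\beta-1|>\sigma\ge|\beta|$, so $x<\frac12$. We also have $(a+b)^2>R^2+\frac12>4$ and $|\alpha|^2-a-b\ge|\alpha|(|\alpha|-\sqrt2)>1$. Hence
\begin{align*}
|\alpha-\beta|^2&=(|\alpha|^2-a-b)+|\beta|^2+(a+b)(1-2x)+2b(x-y)\\
&>1+|\beta|^2+2(1-2x)+(x-y)\\
&=|\beta-1|^2+2-x-y .
\end{align*}
It remains to check that $2-x-y\ge2\sigma^2$. This is clear if $x+y\le0$. Otherwise $|y|\le x<\frac12$, and
\[
2\sigma^2<2|\beta-1|^2\le2(1-2x+2x^2)\le2-2x\le2-x-y .\qedhere
\]
\end{proof}

\begin{proposition}[Minkowski]\label{prop:mink}
A Gauss lattice with $|\det\LL|=\sqrt3/R$ contains a nonzero vector $z$ with $|z_1|\le1$ and $|z_2|\le1$.
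\end{proposition}

\begin{proof}
Let $v$ be a shortest nonzero vector of $\LL$ for the standard Hermitian norm $|\cdot|$, and complete it to a basis $v,w$. Write $w=\mu v+w^\perp$ with $w^\perp$ orthogonal to $v$. Subtracting a $\ZZ$-multiple of $v$ from $w$, we may assume $|\mu|^2\le\frac12$. Then $|w|\ge|v|$ gives $|w^\perp|\ge|v|/\sqrt2$, and so
\[
|v_1|^2+|v_2|^2\le\sqrt2\,|v|\,|w^\perp|=\sqrt2\,|\det\LL|=3-\sqrt3=1+R^{-2}.
\]

If $|v_1|,|v_2|\leq1$, take $z=v$. Otherwise, say $|v_2|>1$. Then $|v_1|<1/R$, and $\sigma=1/|v_2|$ lies between $1/\sqrt2$ and $1$. After rotating the first coordinate, we have $v_1=t/R$ with $0\le t<1$. Put
\[
\beta=w_2/v_2,\qquad \alpha=\beta+R(w_1-\beta v_1),
\]
where $w=(w_1,w_2)$. Then $|\alpha-\beta|=R\,|\det\LL|/|v_2|=\sqrt3\,\sigma$. Take $g$ from Lemma~\ref{lem:lens} and let $z=w-gv\ne0$. We have $|z_2|=|v_2|\,|\beta-g|\le1$ and
\[
Rz_1=(\alpha-\beta)+t(\beta-g)=(1-t)(\alpha-\beta)+t(\alpha-g).
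\]
Both $\alpha-\beta$ and $\alpha-g$ have modulus at most $R$, so $|z_1|\le1$.
\end{proof}

\begin{proof}[Proof of part (1)]
If $1<Q\le\sqrt2$, take $q=1$ and $p$ nearest to $\theta$. If $Q>\sqrt2$, let $\sqrt2<Q'<Q$ and apply the proposition to the lattice of vectors $\big(Q'(p-q\theta)/C,\ q/Q'\big)$. We obtain $(p,q)\ne(0,0)$ with $|q|\le Q'$ and $|p-q\theta|\le C/Q'<1$; in particular $q\ne0$. These pairs belong to a finite set independent of $Q'$. So one of them works for values of $Q'$ arbitrarily close to $Q$, and it satisfies $|p-q\theta|\le C/Q$.
\end{proof}

\subsection{Step 2, optimality for almost all $\theta$}

Fix $0<c<C$ and $T\ge1$. Let $\Gamma=\SL(2,\ZZ)$ and
\[
a_t=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\quad(t\in\C^*),\qquad
M_\theta=\begin{pmatrix}1&-\theta\\0&1\end{pmatrix}.
\]
Let $G$ be the set of $M\in\SL(2,\C)$ such that $M\ZZ^2$ contains no nonzero $z$ with $|z_1|\le c$ and $|z_2|\le1$. If $a_tM_\theta\in G$, the inequalities in part (2) have no solution for $Q=|t|$. Since it suffices to consider rational $c$ and integer $T$, we need only prove that
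\[
E=\{\theta\in\C: a_tM_\theta\notin G\text{ whenever }|t|\ge T\}
\]
has measure zero.

Clearly $G\Gamma=G$. The set $G$ is open, because matrices in a compact subset of $\SL(2,\C)$ can send only finitely many vectors of $\ZZ^2$ into the compact set $\{|z_1|\le c,\,|z_2|\le1\}$. So $E$ is closed. Moreover $G$ is not empty: by Lemma~\ref{lem:L0}, it contains a basis of the lattice $\operatorname{diag}(\frac1{\sqrt3\,s},s)\LL_0$ when $1<s<C/c$.

\begin{lemma}\label{lem:row}
For every $N\in\SL(2,\C)$ there are $s\in\C^*$ and $\xi\in\C$ with $a_sM_\xi N\in G$.
\end{lemma}

\begin{proof}
The matrices $a_sM_\xi N$ are the elements of $\SL(2,\C)$ whose second row is proportional to that of $N$. Let $F\subset\mathbb P^1(\C)$ be the set of directions which are not second rows of elements of $G$. It is closed, $\Gamma$-invariant and different from $\mathbb P^1(\C)$, and we must show that it is empty. If it contains $[x:y]$, it contains $[x:kx+y]$ for all $k\in\ZZ$, and so it contains $[0:1]$. It then contains the orbit of $[0:1]$, which is the dense set $\mathbb P^1(\Q(i))$. This is impossible.
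\end{proof}

\begin{proof}[Proof of part (2)]
Let $\theta\notin\Q(i)$. By part (1) there are coprime pairs $(p_n,q_n)$ with $|q_n|\to\infty$ and $|q_n|\,|p_n-q_n\theta|\le C$. Complete them to matrices $\gamma_n=\left(\begin{smallmatrix}p_n&p'_n\\q_n&q'_n\end{smallmatrix}\right)\in\Gamma$ with $|q'_n|\le|q_n|$. The matrices
\[
N_n=a_{q_n}M_\theta\gamma_n=\begin{pmatrix}q_n(p_n-q_n\theta)&*\\1&q'_n/q_n\end{pmatrix}
\]
have determinant $1$, so the starred entry is bounded along with the other three. Passing to a subsequence, we may assume that $N_n$ converges in $\SL(2,\C)$.

Apply Lemma~\ref{lem:row} to the limit. As $G$ is open, there are $s\in\C^*$ and an open disk $\Delta$ such that, for all $\xi\in\Delta$ and all large $n$,
\[
a_{sq_n}M_{\theta+\xi/q_n^2}\,\gamma_n=a_sM_\xi N_n\in G .
\]
Hence the disk $\theta+q_n^{-2}\Delta$ is disjoint from $E$ for large $n$. It fills a fixed proportion of a disk centered at $\theta$ whose radius tends to $0$. So $\theta$ is not a density point of $E$. As $\Q(i)$ is countable, Lebesgue's density theorem shows that $E$ has measure zero.
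\end{proof}

\section{Comments}\label{sec:comments}

The framework of minimal vectors, Lemma~\ref{lem:succ}, and the reduction of Theorem~\ref{thm:algo} to statements about indices follow \cite{Ch}. The vectors $(u+\eps v)/(1+i)$ also serve as test vectors there. The simplification lies in Lemmas \ref{lem:div} and \ref{lem:lens} and in the proof of Proposition~\ref{prop:two}. We have not revisited the invariant density found in \cite{Ch}, which is a separate Jacobian computation.

Several other ingredients are classical. Theorem~\ref{thm:geo} is a Gaussian analogue of the reduction criterion for an arbitrary norm in the real plane; see \cite{KS}. The first paragraph of the proof of Proposition~\ref{prop:mink} is Hermite's bound for binary Hermitian forms. Lemma~\ref{lem:lens} is a covering statement of the kind studied by Sawyer \cite{Sa}. Step 2 combines Dani's correspondence \cite{Da} with a standard density point argument. Up to a diagonal map, $\LL_0$ is Minkowski's critical lattice, whose periodicity under the diagonal flow is noted in \cite{PRYZ}.

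We have not been able to consult \cite{Mi}, \cite{Hl} or \cite{CLM} directly. To our recollection, the two determinants $1$ and $1+i$, together with finite lists of test vectors, already appear in \cite[Chapter 6]{Mi}. The arguments for Theorems \ref{thm:index} and \ref{thm:geo} and for Proposition~\ref{prop:mink} may therefore share steps with these older works.

\end{document}
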